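\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}

\title{The Dimension of Almost Every Simple Voting Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many weighted voting games must be intersected to obtain a
typical simple voting game. For almost every game with $n$ players this number,
the dimension, is $(1+o(1))\frac1n\binom{n}{\lfloor n/2\rfloor}$. Equivalently,
this is the threshold number of almost every monotone Boolean function. We prove
the upper bound by pairing the words of a covering code, and the lower bound by
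compressing weighted games until a union bound over all representations becomes
possible. The same formula holds for the codimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many voting rules cannot be described by one set of weights and one quota, but
every simple voting game can be described by several, all of which a proposal
must satisfy. The least number that suffices is the game's {\em dimension}
\citep{TZ93,TZ99}. Research on dimension has pursued two questions. One concerns
particular constitutions, most prominently that of the Council of the European
Union \citep{KN16,LM26}. The other, which is ours, is how economically weights
and quotas describe voting rules in general.%
\footnote{In Boolean function theory and integer programming the same quantity
is called the {\em threshold number}: the least number of linear inequalities
whose $0$--$1$ solutions are the false points of a given function
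\citep{Jer75,HIP81}.}

Most answers to the second question concern the worst case. Let
$M=\binom{n}{\lfloor n/2\rfloor}$. One weighted game for each maximal losing
coalition always suffices, so the dimension is at most $M$ \citep{TZ99}.
\citet{ZT83} and \citet{OKM16} constructed games of dimension at least $M/n$.
These examples come from error-correcting codes. Their maximal losing coalitions
are so far apart that no weighted game in a representation can reject two of
them.

A typical game is quite different. About half of its middle-sized coalitions
lose, and one weighted game can reject a number of these that grows with $n$.
Estimates for typical functions go back to \citet{ZL88}; see also the survey by
\citet{Zue94}. The general tool for lower bounds is counting: there are at least
$2^M$ simple games and at most $2^{n^2}$ weighted games, so almost every game has
dimension at least $(1-o(1))M/n^2$. To our knowledge, the asymptotic value of the
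typical dimension has remained undetermined.

We determine it here. Almost every simple voting game has dimension
\[
(1+o(1))\,\frac{M}{n}\;=\;\Big(\sqrt{2/\pi}+o(1)\Big)\frac{2^n}{n^{3/2}}.
\]
Thus counting underestimates the dimension by a factor of $n$, and the bound
$M/n$, previously reached by special constructions, is asymptotically attained by
almost every game. We prove more generally that the formula is insensitive to the
proportion of middle-sized coalitions that lose: it holds when they lose
independently with any fixed probability between $0$ and $1$.

The argument has two parts. For the upper bound we cover the cube by balls of
radius one and treat each ball separately. This is a familiar device for
representing Boolean functions \citep[see, for example,][]{HLT22}, but on its own
it gives twice the correct answer. We save the factor of two by arranging the
balls in pairs, each of which can be handled by a single weighted game. For the
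lower bound we must exclude all further savings. Bounding the number of
coalitions that one weighted game rejects does not accomplish this. We show
instead that a weighted game rejects at most $n$ middle-sized coalitions
``unconditionally'', that almost all of its other rejections depend on the
outcomes of neighbouring coalitions, and that these conditional rejections
always leave gaps.

Three published results are used: the description of a typical monotone function
by \citet{Kor81}, the covering codes of \citet{KP88}, and the correlation
inequality of \citet{Har60}. Each is stated where it is needed. One counting step
uses the argument of \citet{Cho61}.

\section{The Voting Model}\label{sec:model}

We first express dimension as a covering problem. We then explain why a typical
game can be studied by tossing coins on one layer of the lattice of coalitions.

\subsection{Simple Games and Their Dimension}

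A {\em coalition} is a subset of the set of players $[n]=\{1,\dots,n\}$, and a
{\em $k$-coalition} is one of size $k$. We write $S+i$ and $S-i$ for adding and
removing a player. A {\em simple voting game} $\G$ declares each coalition
{\em winning} or {\em losing}, subject to two conditions:

\smallskip
(i) {\tt Monotonicity.} Every superset of a winning coalition wins.

(ii) {\tt Unanimity.} The coalition $[n]$ wins and the empty coalition loses.
\smallskip

\noindent The game is {\em weighted} if there are nonnegative weights
$w_1,\dots,w_n$ and a {\em ceiling} $q$ such that $S$ loses exactly when
$w(S)=\sum_{i\in S}w_i\le q$. By raising $q$ slightly and then perturbing the
weights, we may assume whenever convenient that distinct coalitions have distinct
weights. We call such weights {\em generic}.

The {\em dimension} $\dim\G$ is the least number of weighted games such that a
coalition wins in $\G$ exactly when it wins in all of them. The
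{\em codimension} is defined in the same way with ``at least one'' in place of
``all''.

Call the family of losing coalitions of a weighted game a {\em cap}. A cap is
{\em valid} for $\G$ if all its members lose in $\G$. Then $\dim\G$ is the least
number of valid caps that cover the losing coalitions of $\G$. Since caps are
closed under taking subsets, it suffices to cover the maximal losing coalitions.

\subsection{The Middle Layer}\label{sec:middle}

Let $k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$. There are $M$ coalitions of
size $k$, and $(1+o(1))M$ of each of the sizes $k-1$ and $k+1$. A coalition is
{\em exceptional} if it wins with fewer than $k$ players or loses with more than
$k$. A game is {\em $k$-central} if it has at most $2^{2n/3}$ exceptional
coalitions. We need the following weak form of Korshunov's structure theorem.%
\footnote{The full theorem confines the exceptional coalitions to the sizes
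$k\pm1$ and bounds their number by $2^{(1/2+o(1))n}$.}

\begin{theorem}[\citealp{Kor81,Kor03}]\label{thm:korshunov}
The proportion of simple voting games on $[n]$ that are $k$-central for some
$k\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ tends to $1$.
\end{theorem}

The {\em background} of a $k$-central game is its list of outcomes on all
coalitions of size other than $k$. Given a background, a $k$-coalition is
{\em forced} if it has a winning subset of size $k-1$ or a losing superset of
size $k+1$. Otherwise it is {\em free}. At most $n2^{2n/3}$ coalitions are
forced, and monotonicity determines their outcomes. Every assignment of outcomes
to the free coalitions yields a simple voting game.

Fix $p\in(0,1)$. The {\em $p$-random completion} of a background is the game in
which each free coalition loses independently with probability $p$. For $p=1/2$
this is a uniformly random game with the given background. An event holds
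{\em with high probability} if its probability tends to $1$ as $n\to\infty$. All
our estimates are uniform over $k$ and over backgrounds, and we assume throughout
that $n$ is large.

\section{Stars and Hooks}\label{sec:hooks}

Here we introduce the caps from which our representations are built, and
illustrate them with an example.

\subsection{Two Stars for the Price of One}

Let $V$ be a coalition of size $k-1$ or $k+1$. The {\em star} of $V$ is the family
of $k$-coalitions that differ from $V$ in one player. It has about $n/2$ members.
A {\em hook} is a pair $(A,B)$ with $|A|=k-1$ and $B=A+a+b$ for two distinct
players $a,b\notin A$, such that $A+a$ and $A+b$ both lose. These two coalitions
are the common members of the stars of $A$ and $B$.

\begin{theorem}\label{thm:hook}
In any simple voting game, the losing members of a star lie in one valid cap. So
do the losing members of the two stars of a hook. In both cases integer weights
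of at most $3n$ suffice.
\end{theorem}

\noindent We defer the proof of this theorem, like those of our later theorems, to
the Appendix.

\subsection{An Example}

Take $n=6$ and $k=3$, with $A=\{1,2\}$ and $B=\{1,2,3,4\}$. The two stars
together consist of $123$, $124$, $125$, $126$, $134$ and $234$. Suppose that
$126$ and $134$ win and the other four lose. Then $(A,B)$ is a hook. Give the
players the weights $(1,0,6,6,11,18)$ and set the ceiling at $12$. The four losing
coalitions weigh $7$, $7$, $12$ and $12$, and the cap consists precisely of their
subsets.

\section{The Upper Bound}\label{sec:upper}

To use Theorem~\ref{thm:hook} we need stars that cover the middle layer with
little overlap. A {\em covering code} on a finite set is a family of subsets such
that every subset differs from some member of the family in at most one element.

\begin{theorem}[\citealp{KP88}]\label{thm:code}
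A set of $t$ elements has a covering code with $(1+o(1))2^t/t$ members.
\end{theorem}

A typical translate of such a code on $[n]$ has about $M/n$ words of each of the
sizes $k-1$ and $k+1$. We would like to pair these into hooks. But the two
coalitions of a hook differ in only two players, and an efficient code may have
no such pairs.

We therefore set aside about $\sqrt n$ players and impose the code only on the
others. This changes its density by a factor of $1+o(1)$. In return, the players
set aside can be added or removed without leaving the code. Almost every word of
size $k\pm1$ then belongs to many hooks, and almost all can be paired.

\begin{theorem}\label{thm:upper}
With high probability, the $p$-random completion has dimension at most
$(1+o(1))M/n$. The weighted games can be taken to have integer weights of at most
$3n$.
\end{theorem}

\section{The Lower Bound}\label{sec:lower}

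Next we show that arbitrary caps do no better. There are too many collections of
caps for a direct union bound, so we first replace each cap by a simpler object.
Put
\[
\ell=\lceil\log_2 n\rceil,\qquad J=\ell^2,\qquad s=2J^2 .
\]

\subsection{Frames}

A {\em frame} consists of the following data:

\smallskip
(i) a partition of the players into a set $L$ of $k-3J$ {\em light} players, a
{\em window} $W$ of $6J$ players, and a set $H$ of {\em heavy} players;

(ii) a sequence $A_1,\dots,A_J$ of distinct $(k-1)$-coalitions and a sequence
$B_1,\dots,B_J$ of distinct $(k+1)$-coalitions, all containing $L$ and disjoint
from $H$.
\smallskip

\noindent The {\em columns} of the frame are the sequences
\[
(A_1+i,\dots,A_J+i)\ \text{ for } i\in H
\qquad\text{and}\qquad
(B_1-i,\dots,B_J-i)\ \text{ for } i\in L .
\]
A frame has fewer than $n$ columns, each consisting of $J$ distinct
$k$-coalitions. These definitions make no reference to a game. Given a game, we
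say that a frame {\em reaches} $S$ if $S$ loses and occurs in a column in which
every earlier entry also loses.

To obtain a frame from a cap, we take the $J$ lightest coalitions of each of the
sizes $k-1$ and $k+1$. Weight then increases along each column, so the cap
contains an initial segment of it. In a random game these segments account for
almost everything that a representation rejects.

\begin{theorem}\label{thm:frames}
With high probability, the $p$-random completion $\G$ has a collection of at most
$\dim\G$ frames that reach all but at most $s\dim\G+M/n$ of its losing
$k$-coalitions.
\end{theorem}

\subsection{Unreached Coalitions}

The first entry of a column is reached whenever it loses. A losing entry with $r$
free predecessors is reached through that column only with probability $p^r$. Now
$(1-\delta)M/n$ frames have at most $(1-\delta)M$ columns. Hence at least
$\delta M$ coalitions are never first. Because $\sum_r p^r$ converges, a constant
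proportion of these should lose and yet remain unreached. The next theorem gives
a version of this that holds for all collections simultaneously.

\begin{theorem}\label{thm:gaps}
Fix $\delta\in(0,1)$. With high probability, in the $p$-random completion every
collection of at most $(1-\delta)M/n$ frames leaves at least $M/J^7$ losing
$k$-coalitions unreached.
\end{theorem}

\noindent This is far more than Theorem~\ref{thm:frames} allows a representation
of that size to miss.

\begin{theorem}\label{thm:lower}
Fix $\delta\in(0,1)$. With high probability, the $p$-random completion has
dimension greater than $(1-\delta)M/n$.
\end{theorem}

\section{The Typical Dimension}\label{sec:main}

Our two bounds match for every fixed $p$. Taking $p=1/2$ and averaging over
backgrounds gives the main result.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, the proportion of simple voting games on $[n]$ whose
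dimension and codimension both lie between
\[
\frac{1-\varepsilon}{n}\binom{n}{\lfloor n/2\rfloor}
\qquad\text{and}\qquad
\frac{1+\varepsilon}{n}\binom{n}{\lfloor n/2\rfloor}
\]
tends to $1$ as $n\to\infty$.
\end{theorem}

\noindent The lower bound allows arbitrary nonnegative real weights, whereas the
upper bound uses integers of at most $3n$. Large weights therefore bring no
asymptotic saving in representing a typical game.

\section{Conclusion}

We have shown that almost every simple voting game has dimension and codimension
$(1+o(1))M/n$. Pairs of stars drawn from a covering code give a representation of
this size, and the analysis of frames shows that none is appreciably smaller. Our
theorems concern almost all games and do not determine the maximum dimension.
They do show that asymptotically the bound of \citet{ZT83} and \citet{OKM16}
describes the ordinary case.

\section*{Appendix}

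We now give the proofs, in the order in which the theorems were stated.

\subsection*{Proofs for Section~\ref{sec:hooks}}

\begin{restated}{thm:hook}
In any simple voting game, the losing members of a star lie in one valid cap. So
do the losing members of the two stars of a hook. In both cases integer weights
of at most $3n$ suffice.
\end{restated}
\begin{proof}
If a star has no losing member, use the cap $\{\emptyset\}$. In every other case
we construct a cap consisting exactly of the subsets of the losing members in
question. By monotonicity such a cap is valid.

Let $|A|=k-1$. Give weight $0$ to the members of $A$, weight $1$ to each
$j\notin A$ for which $A+j$ loses, and weight $2$ to everyone else. Set the
ceiling at $1$.

Let $|B|=k+1$ and $I=\{i\in B: B-i\text{ loses}\}$. Give weight $1$ to the members
of $I$, weight $0$ to the rest of $B$, and weight $n$ to everyone else. Set the
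ceiling at $|I|-1$. The cap consists of the subsets of $B$ that omit a member of
$I$.

Finally, let $(A,B)$ be a hook with $B=A+a+b$, and put
\[
I=\{i\in A: B-i\text{ loses}\},\qquad P=\{j\notin B: A+j\text{ loses}\}.
\]
The losing members of the two stars are $A+a$, $A+b$, the $B-i$ with $i\in I$, and
the $A+j$ with $j\in P$. Set $q=2n-1+|I|$ and
\[
w_i=\begin{cases}
0 & \text{if } i\in A\setminus I,\\
1 & \text{if } i\in I,\\
n & \text{if } i\in\{a,b\},\\
2n-1 & \text{if } i\in P,\\
3n & \text{otherwise.}
\end{cases}
\]
Since $|I|<n$, we have $q<3n-1$. So a coalition in the cap contains no player of
weight $3n$. If it contains some $j\in P$, then it contains no other member of
$P\cup\{a,b\}$, and is a subset of $A+j$. If it contains both $a$ and $b$, then it
omits some $i\in I$, and is a subset of $B-i$. Otherwise it is a subset of $A+a$
or of $A+b$. Conversely, each of the listed coalitions has weight at most $q$.
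\end{proof}

\subsection*{Proofs for Section~\ref{sec:upper}}

Fix a set $D$ of $d=\lfloor\sqrt n\rfloor$ players. Let $\Gamma$ be the bipartite
graph whose vertices are the coalitions of sizes $k-1$ and $k+1$, and whose edges
are the hooks $(A,B)$ with $B\setminus A\subseteq D$. The upper bound rests on
two lemmas.

\begin{lemma}\label{lem:matching}
With high probability, $\Gamma$ has a matching with $(1-o(1))M$ edges.
\end{lemma}
\begin{proof}
For a vertex $V$, let $N_V$ count the members of its star that differ from $V$ in
a player of $D$, and let $X_V$ count those of them that lose. The degree of $V$ is
$\binom{X_V}{2}$.

At most $n^22^{2n/3}$ vertices have a forced coalition in their star. For every
other vertex, $X_V$ is binomial with parameters $N_V$ and $p$. If $V$ is chosen
uniformly from either side of $\Gamma$, then $N_V$ is hypergeometric, with mean
$d/2+O(d/n)$ and variance at most $d/4$. Call $V$ {\em irregular} if
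$|X_V-pd/2|>2d^{2/3}$. By Chebyshev's inequality, the expected number of irregular
vertices is $O(Md^{-1/3})$. By Markov's inequality, with high probability there
are only $o(M)$ of them.

Every other vertex has degree $(1+o(1))p^2d^2/8$, and no vertex has degree above
$d^2/2$. Deleting the irregular vertices therefore leaves a bipartite graph with
at least $(1-o(1))Mp^2d^2/8$ edges and maximum degree at most
$(1+o(1))p^2d^2/8$. By K\H{o}nig's theorem, the edges of a bipartite graph of
maximum degree $\Delta$ can be partitioned into $\Delta$ matchings. The largest of
these has $(1-o(1))M$ edges.
\end{proof}

\begin{lemma}\label{lem:rest}
With high probability, only $o(M/n)$ maximal losing coalitions have size other
than $k$.
\end{lemma}
\begin{proof}
Those of size greater than $k$ are exceptional. Those of size at most $k-2$ become
exceptional when a player is added, so they number at most $n2^{2n/3}$. Among the
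$(k-1)$-coalitions, at most $n^22^{2n/3}$ have a forced coalition in their star.
Any other is maximal losing only if its entire star wins, which has probability at
most $(1-p)^{n/2}$. The expected total is thus $o(M/n^2)$, and Markov's inequality
applies.
\end{proof}

\begin{restated}{thm:upper}
With high probability, the $p$-random completion has dimension at most
$(1+o(1))M/n$. The weighted games can be taken to have integer weights of at most
$3n$.
\end{restated}
\begin{proof}
Fix a game satisfying the conclusions of both lemmas. Partition the $(2+o(1))M$
vertices of $\Gamma$ into {\em groups}: the pairs of the matching, and singletons.
There are $(1+o(1))M$ groups. Call $S\setminus D$ the {\em trace} of a coalition
$S$. The members of a group have the same trace.

By Theorem~\ref{thm:code}, the set $[n]\setminus D$ has a covering code containing
a proportion $(1+o(1))/n$ of its subsets. Choose $T\subseteq[n]\setminus D$
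uniformly at random, and replace each codeword by its symmetric difference with
$T$. The result is again a covering code. {\em Select} the groups whose trace
belongs to it. Each group is selected with probability $(1+o(1))/n$, so we may fix
$T$ such that at most $(1+o(1))M/n$ groups are selected.

Every $k$-coalition $S$ lies in the star of a member of a selected group. Indeed,
if the trace of $S$ is a codeword, change the membership of any one player of $D$.
If it is not, change the membership of one player outside $D$ so that the trace
becomes a codeword. In either case the resulting coalition has size $k\pm1$ and
its group is selected.

By Theorem~\ref{thm:hook}, one valid cap for each selected group now covers all
losing $k$-coalitions. For each maximal losing coalition $S$ of another size, add
the cap consisting of the subsets of $S$. It has weight $0$ on $S$, weight $1$
elsewhere, and ceiling $0$. By Lemma~\ref{lem:rest} this adds $o(M/n)$ caps.
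\end{proof}

\subsection*{Proofs for Section~\ref{sec:lower}}

Two coalitions {\em agree outside} a set $U$ of players if their symmetric
difference is contained in $U$. Call a $k$-coalition $R$ {\em crowded} if there
are a valid cap $\K$ and a set $U$ of at most $8J$ players such that at least $s$
of the $k$-coalitions in $\K$ agree with $R$ outside $U$. We show that crowded
coalitions are rare, and that a cap containing an uncrowded one is described by a
frame.

\begin{lemma}\label{lem:crowded}
With high probability, at most $M/n$ coalitions are crowded.
\end{lemma}
\begin{proof}
Fix $R$ and a set $U$ of exactly $8J$ players. Let $\mathcal S$ be the family of
$k$-coalitions that agree with $R$ outside $U$. A {\em segment} is a family
consisting of the $s$ lightest members of $\mathcal S$ under some generic weights.

We count segments by the argument of \citet{Cho61}. For each $i\in U$, record how
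many members of the segment contain $i$. Any $s$ members of $\mathcal S$ with the
same record have the same total weight as the segment, under the weights that
define it. But the segment is the unique lightest choice of $s$ members. So the
record determines the segment, and there are at most $(s+1)^{8J}$ segments.
Allowing $U$ to vary, the number of segments associated with $R$ is at most
\[
\big(n(s+1)\big)^{8J}\le 2^{16\ell^3}.
\]

If $R$ is crowded, then one of these segments consists entirely of losing
coalitions. To see this, enlarge $U$ to size $8J$ and use generic weights for
$\K$. Suppose that $R$ differs from every forced coalition in more than $8J$
players. Then all members of its segments are free, so $R$ is crowded with
probability at most
\[
2^{16\ell^3}p^{s}=2^{16\ell^3}p^{2\ell^4}\le n^{-2}.
\]
The supposition fails for at most $n2^{2n/3}(n+1)^{8J}=o(M/n^2)$ coalitions. Hence
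the expected number of crowded coalitions is $O(M/n^2)$. The lemma follows from
Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:structure}
If a valid cap $\K$ contains an uncrowded $k$-coalition, then some frame reaches
all but fewer than $s$ of the $k$-coalitions in $\K$.
\end{lemma}
\begin{proof}
Take generic weights for $\K$ and relabel the players so that $w_1<\dots<w_n$. Put
\[
L=[k-3J],\qquad W=[k+3J]\setminus L,\qquad H=[n]\setminus[k+3J].
\]
Let $A_1,\dots,A_J$ and $B_1,\dots,B_J$ be the $J$ lightest coalitions of sizes
$k-1$ and $k+1$, respectively, in increasing order of weight.

First, these data form a frame. In fact
\begin{equation}\label{eq:window}
[k-J]\subseteq A_j\subseteq[k+J]
\qquad\text{and}\qquad
[k-J]\subseteq B_j\subseteq[k+J]
\qquad\text{for all } j\le J.
\end{equation}
For let $|V|=k\pm1$. If $V$ contains a player $i>k+J$, then at least
$i-|V|\ge J$ lighter players lie outside $V$, and each can replace $i$. If $V$
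omits a player $i\le k-J$, then $V$ has at least $|V|-i+1\ge J$ heavier members,
and each can be replaced by $i$. Either way, there are $J$ coalitions of the same
size that are lighter than $V$. This proves (\ref{eq:window}).

Second, call a $k$-coalition {\em inner} if it contains $L$ and is disjoint from
$H$. We claim that
\begin{equation}\label{eq:inner}
\K\text{ has fewer than } s\text{ inner members.}
\end{equation}
Let $R\in\K$ be uncrowded. Suppose that $|R\setminus[k]|\ge\ell$. Pair $\ell$
players of $R\setminus[k]$ with $\ell$ players of $[k]\setminus R$. Exchanging the
players in any pair lowers the weight. Thus $\K$ contains $2^\ell\ge s$ coalitions
of size $k$ that agree with $R$ outside these $2\ell$ players, a contradiction.
Hence $|R\mathbin{\triangle}[k]|<2\ell$, and the set
$U=W\cup(R\mathbin{\triangle}[k])$ has at most $8J$ players. Every inner coalition
agrees with $R$ outside $U$. Since $R$ is uncrowded, (\ref{eq:inner}) follows.

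It remains to show that the frame reaches every $k$-coalition $S\in\K$ that is not
inner. There are two cases.

Suppose that $S$ contains some $i\in H$. If $S-i$ is not among $A_1,\dots,A_J$,
then it is heavier than all of them. Consequently
\[
w(A_j+i')<w(S-i)+w_i=w(S)\qquad\text{for } j\le J\text{ and } k+J<i'\le k+3J.
\]
By (\ref{eq:window}), these $A_j+i'$ are $2J^2=s$ distinct inner members of $\K$,
contrary to (\ref{eq:inner}). So $S=A_j+i$ for some $j$.

Suppose instead that $S$ omits some $i\in L$. If $S+i$ is not among
$B_1,\dots,B_J$, then
\[
w(B_j-i')<w(S+i)-w_i=w(S)\qquad\text{for } j\le J\text{ and } k-3J<i'\le k-J.
\]
Again we obtain $s$ distinct inner members of $\K$, a contradiction. So $S=B_j-i$
for some $j$.

In both cases $S$ occurs in a column. The earlier entries of that column are
lighter than $S$, so they too belong to $\K$. Since $\K$ is valid, they and $S$
all lose. Thus $S$ is reached.
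\end{proof}

\begin{restated}{thm:frames}
With high probability, the $p$-random completion $\G$ has a collection of at most
$\dim\G$ frames that reach all but at most $s\dim\G+M/n$ of its losing
$k$-coalitions.
\end{restated}
\begin{proof}
Cover the losing coalitions by $\dim\G$ valid caps. For each cap that contains an
uncrowded $k$-coalition, take the frame given by Lemma~\ref{lem:structure}. Every
uncrowded losing $k$-coalition lies in such a cap, so at most $s\dim\G$ of them
are unreached. Lemma~\ref{lem:crowded} bounds the number of crowded ones.
\end{proof}

For Theorem~\ref{thm:gaps} we first consider a collection of frames chosen before
the coins are tossed. We use the inequality of \citet{Har60}: if events are all
increasing functions of the same independent coins, then the probability of their
intersection is at least the product of their probabilities.

\begin{lemma}\label{lem:fixed}
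Fix $\delta\in(0,1)$. There is a constant $c=c(p,\delta)>0$ with the following
property. For any fixed collection of at most $(1-\delta)M/n$ frames, the
probability that fewer than $M/J^7$ losing $k$-coalitions are unreached is at most
$\exp(-cM/J^6)$.
\end{lemma}
\begin{proof}
List the columns of all the frames, keeping repetitions. There are at most
$(1-\delta)M$ columns, with at most $JM$ entries in total. Let $\mathcal Y$
consist of the $k$-coalitions that are forced or that occur in more than $J^2$
columns. Then
\[
|\mathcal Y|\le n2^{2n/3}+M/J=o(M).
\]
Delete the members of $\mathcal Y$ from every column, and call the results
{\em reduced columns}. The {\em depth} of an entry of a reduced column is the
number of entries that precede it there.

Put $\lambda=4/(\delta(1-p))$. Call a $k$-coalition $S\notin\mathcal Y$ a
{\em target} if it never occurs at depth $0$ and the depths $r_1,r_2,\dots$ of its
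occurrences satisfy $\sum_t p^{r_t}\le\lambda$. (A coalition outside $\mathcal Y$
with no occurrences is a target.) At most $(1-\delta)M$ coalitions occur at depth
$0$. The sum of $p^r$ over all entries of all reduced columns, where $r$ is the
depth, is at most $M/(1-p)$. So at most $\delta M/4$ coalitions violate the second
condition. Hence there are at least $\delta M/2$ targets.

For a target $S$, let $E_S$ be the event that $S$ loses and that, in every reduced
column containing $S$, some earlier entry wins. If $E_S$ occurs, then $S$ is losing
and unreached. All the coalitions involved are free, and the outcome of $S$ is
independent of the outcomes of its predecessors. The conditions on the
predecessors are increasing in the set of winning coalitions. By Harris's
inequality, and because $1-u\ge e^{-u/(1-p)}$ for $0\le u\le p$,
\[
\Pr(E_S)\ \ge\ p\prod_t(1-p^{r_t})\ \ge\ p\,e^{-\lambda/(1-p)}\ =:\ c_0 .
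\]

We now extract independent events. For a $k$-coalition $S\notin\mathcal Y$, let
$\mathcal N(S)$ consist of $S$ and all coalitions that share a reduced column with
it. Then $|\mathcal N(S)|\le J^3$, and $S'\in\mathcal N(S)$ exactly when
$S\in\mathcal N(S')$. So $\mathcal N(S)$ meets $\mathcal N(S')$ for at most $J^6$
coalitions $S'$, including $S$ itself. We can therefore choose greedily at least
$\delta M/(2J^6)$ targets whose families $\mathcal N(S)$ are pairwise disjoint.
Since $E_S$ depends only on the outcomes in $\mathcal N(S)$, their events are
independent.

The expected number of these events that occur is at least
$\mu=c_0\delta M/(2J^6)$. By the Chernoff bound, at least $\mu/2$ occur except with
probability at most $e^{-\mu/8}$. For large $n$ we have $\mu/2\ge M/J^7$, so we may
take $c=c_0\delta/16$.
\end{proof}

\begin{restated}{thm:gaps}
Fix $\delta\in(0,1)$. With high probability, in the $p$-random completion every
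collection of at most $(1-\delta)M/n$ frames leaves at least $M/J^7$ losing
$k$-coalitions unreached.
\end{restated}
\begin{proof}
A frame has at most $M$ choices for $L$ and at most $n^{6J}\le2^{6J^2}$ choices for
$W$. Each of the $2J$ coalitions $A_j$ and $B_j$ is then determined by a subset of
$W$. So there are at most $F=M2^{18J^2}$ frames.

Let $m=\lfloor(1-\delta)M/n\rfloor$. What a collection reaches is unaffected by the
order of its frames or by repetitions. The number of collections to consider is
therefore at most
\[
\sum_{t\le m}\binom{F}{t}\ \le\ \Big(\frac{eF}{m}\Big)^{m}
\ =\ \exp\big(O(J^2M/n)\big),
\]
since $F/m=O(n2^{18J^2})$. By Lemma~\ref{lem:fixed}, the probability that some
collection violates the conclusion is at most
\[
\exp\big(O(J^2M/n)-cM/J^6\big).
\]
This tends to $0$ because $J^8=o(n)$.
\end{proof}

\begin{restated}{thm:lower}
Fix $\delta\in(0,1)$. With high probability, the $p$-random completion has
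dimension greater than $(1-\delta)M/n$.
\end{restated}
\begin{proof}
Suppose that $\G$ satisfies the conclusions of Theorems~\ref{thm:frames}
and~\ref{thm:gaps}, and that $\dim\G\le(1-\delta)M/n$. The frames supplied by the
first theorem leave at most $(s+1)M/n$ losing $k$-coalitions unreached. By the
second they leave at least $M/J^7$. Hence $n\le(s+1)J^7$, which is false for large
$n$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:main}}

\begin{restated}{thm:main}
For every $\varepsilon>0$, the proportion of simple voting games on $[n]$ whose
dimension and codimension both lie between $(1-\varepsilon)M/n$ and
$(1+\varepsilon)M/n$ tends to $1$ as $n\to\infty$.
\end{restated}
\begin{proof}
For each of the at most two values of $k$, partition the $k$-central games
according to their backgrounds. The uniform distribution on each class is the
$\frac12$-random completion of its background. By Theorems~\ref{thm:upper}
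and~\ref{thm:lower}, the proportion of a class whose dimension lies outside the
stated interval tends to $0$, uniformly over classes. By
Theorem~\ref{thm:korshunov}, the games that belong to no class form a vanishing
proportion of all games. This proves the claim for dimension.

For codimension, let $\G^*$ be the dual game, in which $S$ wins exactly when
$[n]\setminus S$ loses in $\G$. Duality is a bijection on simple voting games. It
maps weighted games to weighted games and interchanges unions with intersections.
Thus the codimension of $\G$ equals $\dim\G^*$, and so has the same distribution as
the dimension. A union bound gives both claims together.
\end{proof}

\end{document}
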